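\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{{\rm inv}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
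\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mix}{{\bf (Mix)}}
\newcommand{\NDP}{{\bf (NDP)}}

\begin{document}

\title{Quantum Trajectories Inherit the Mixing Rate of Their Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated indirect measurements turn the state of a quantum system into a Markov chain, the quantum trajectory, whose mean evolves according to a quantum channel. We consider an arbitrary measurement, perfect or not, on a separable Hilbert space. We prove that, unless the measurement has a dark pair of states, the trajectory inherits the relaxation rate of the channel. If the channel relaxes at an exponential or stretched exponential rate, then the law of the trajectory converges in the Wasserstein metric at a rate of the same type. The same holds for the stability of the filter and, when the measurement is perfect, for purification. A rate $t^{-a}$ for the channel gives the rate $t^{-a/2}$ for the trajectory, and this loss of a square root is optimal. No Lyapunov function, spectral gap or minorization is assumed. The proof rests on a renewal inequality in which domination of operators replaces return times. As an application, the trajectory of the one-atom maser with cavity losses is exponentially ergodic for every atomic state and every detector.
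\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

In many experiments of quantum optics a system is monitored through a stream of probes, which interact with it one after the other and are then detected \cite{HR06}. The standard example is the one-atom maser, where the system is a mode of the field in a cavity and the probes are atoms. One step of such an experiment is described by a family $(J_y)_{y\in\cR}$ of positive maps, called an instrument. A system in the state $\rho$ produces the outcome $y$ with probability $\tr(J_y\rho)$ and is left in the state
\[
\frac{J_y\rho}{\tr(J_y\rho)}.
\]
The resulting Markov chain $(\rho_t)_t$ is the quantum trajectory. Its mean is $\E(\rho_t)=\cL^t\rho_0$, where $\cL=\sum_yJ_y$ is the quantum channel of the experiment. The measurement is called perfect when $J_y\rho=V_y\rho V_y^*$ for some operators $V_y$.

The channel is a linear map, and many tools are available to study its relaxation. The trajectory is a nonlinear chain, which in general is not Harris recurrent. It is therefore natural to ask whether the relaxation of the channel governs that of the trajectory.

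For perfect measurements in finite dimension the answer is known. Maassen and K\"ummerer \cite{MK06} proved that the trajectory approaches the set of pure states unless there is a dark subspace. In the absence of dark subspaces, Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} proved that the trajectory of an irreducible channel has a unique invariant measure, to which it converges geometrically, up to a period. This rate is the basis of the limit theorems of \cite{BFP23,BHP24}. Explicit purification rates are given in \cite{BAGG26}, and dark subspaces are studied in \cite{BPS24}. For imperfect measurements, still in finite dimension, Amini, Benoist, Bompais and Pellegrini \cite{ABBP25} characterized the stability of the filter and deduced convergence to a unique invariant measure. They obtain no rate, and point out that one is needed for further limit theorems.

Much less is known in infinite dimension. Benoist, Bruneau and Pellegrini \cite{BBP24} proved purification and convergence to a unique invariant measure for the non-resonant one-atom maser with perfect detection. Their proof uses the fact that the Kraus operators of this model map Fock states to Fock states, and it gives no rate. Girotti and Vitale \cite{GV25} showed that the absence of dark subspaces does not imply purification in general, and that it does for a class of models with an increasing family of finite dimensional traps.

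In this paper we answer the question for every instrument whose channel is mixing, in any dimension. We exclude one obstruction, a \emph{dark pair}: two states which produce the same outcome statistics and remain orthogonal forever. Such a pair obviously prevents the system from forgetting its initial state. Our main result is that, in its absence, the trajectory inherits the rate of the channel:
\[
\begin{array}{l|ccc}
\text{channel, in trace norm} & \e^{-ct} & \e^{-ct^b},\ 0<b<1 & t^{-a}\\ \hline
\text{trajectory, in the Wasserstein metric} & \e^{-c't} & \e^{-c't^b} & t^{-a/2}
\end{array}
\]
The rate of the channel is only required for initial states dominated by a multiple of the invariant state. The square root in the last column cannot be removed. Its origin is that an amplitude $\eps$ along the trajectory may leave only a population $\eps^2$ in the mean state. In finite dimension our result provides, for aperiodic channels, the rate which is missing in \cite{ABBP25}.

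The analogous question for classical hidden Markov models has a long history. Qualitative inheritance of ergodicity by the filter is proved in \cite{vH09,TvH14} for nondegenerate observations, and finite state spaces are treated in \cite{CvH10}. These works condition on the path of the hidden chain. Quantitative results for classical chains usually rely on return times to small sets, as in \cite{NT82}. Neither tool is directly available here, because asking whether a quantum system has returned to a given subspace disturbs it.

Our proof has two ingredients. The first is a functional which measures the area spanned by two conditional states. It follows the use of exterior products in \cite{AZ97,BFPP19} and of a square root Lyapunov function in \cite{BAGG26}. The second, which is the main novelty, is a substitute for regeneration. The error made by the filter is small in trace norm, but it need not be small in the order of operators. We let it evolve and cut it, at a sparse sequence of times, into pieces which are dominated by \emph{small} multiples of the invariant state. Each piece starts a new copy of the original problem, and this leads to a renewal inequality.

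We do not treat periodic channels, nor the convergence of the law of the trajectory in the presence of dark pairs.

The paper is organized as follows. Section~\ref{sec:model} contains the definitions and the main results, Theorem~\ref{thm:main} on the invariant measure and Theorem~\ref{thm:forget} on the forgetting of the initial state. The latter is proved in Section~\ref{sec:forget} and the former in Section~\ref{sec:inv}. Section~\ref{sec:examples} deals with the one-atom maser and with the optimality of the square root.

\section{Description of the model and main results}\label{sec:model}

\subsection{The instrument and its channel}

Let $\cH$ be a separable Hilbert space. We denote by $\cT$ the real Banach space of self-adjoint trace class operators, with the trace norm $\|\cdot\|_1$, and by $\cJ_1\subset\cT$ the set of states. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $X_\pm$ for the positive and negative parts of $X\in\cT$.

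\begin{definition}
Let $(\cR,\mu)$ be a $\sigma$-finite standard measure space. An instrument is a linear map $J:X\mapsto(J_yX)_{y\in\cR}$ from $\cT$ to $L^1(\mu;\cT)$ such that $J_yX\geq0$ almost everywhere when $X\geq 0$, and $\int\tr(J_yX)\,\d\mu(y)=\tr X$. Its channel is $\cL X=\int J_yX\,\d\mu(y)$. The instrument is perfect if $J_yX=V_yXV_y^*$ for a measurable family of bounded operators $V_y$.
\end{definition}

The reader may keep in mind the case where $\cR$ is finite. Every instrument in the sense of \cite{DL70} is of the above form: take for $\mu$ the law of the outcome in a faithful state, and use the Radon--Nikodym property of $\cT$. Measurements in continuous time, sampled at integer times, are thus included.

The map $J$ is a contraction. For any $\sigma$-finite measure space $S$ it therefore induces, by pointwise action, a contraction from $L^1(S;\cT)$ to $L^1(S\times\cR;\cT)$. This defines the iterates $J^tX=(J_wX)_{w\in\cR^t}$, where $J_w=J_{w_t}\cdots J_{w_1}$. We write $\d w$ for $\d\mu^{\otimes t}(w)$.

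From now on, except in Section~\ref{sec:examples} where it is checked on examples, we make the following assumption.
\begin{quote}
\Mix\ There is a state $\sigma$ such that $\|\cL^t\rho-\sigma\|_1\to0$ for all $\rho\in\cJ_1$.
\end{quote}
The state $\sigma$ is the unique invariant state of $\cL$. It need not be faithful. We measure the speed of relaxation by the quantum analogue of the strong mixing coefficient,
\[
\alpha(t)=\sup\big\{\|\cL^tA-\tr(A)\,\sigma\|_1:\ 0\leq A\leq\sigma\big\}.
\]
This sequence is non-increasing. It tends to $0$ because $\{A:0\leq A\leq\sigma\}$ is compact.

\subsection{The quantum trajectory}

If the initial state is $\rho$, the first $t$ outcomes $w\in\cR^t$ have the law $\tr(J_w\rho)\,\d w$, and $\rho_t=J_w\rho/\tr(J_w\rho)$. We write $\pp^\rho$ and $\E^\rho$ for the corresponding probability and expectation, and $\E_\nu$ when the initial state is random with law $\nu$. The Markov kernel of the trajectory is
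\[
\Pi f(\rho)=\int f\Big(\frac{J_y\rho}{\tr(J_y\rho)}\Big)\tr(J_y\rho)\,\d\mu(y).
\]
If $f$ is Lipschitz on $\cJ_1$, then $A\mapsto\tr(A)f(A/\tr A)$ is Lipschitz on the positive cone, so $\Pi f$ is Lipschitz. In particular $\nu\mapsto\nu\Pi$ is weakly continuous. We denote by $\rho_\nu=\int\rho\,\d\nu(\rho)$ the barycenter of $\nu$, and we set
\[
e_\nu(t)=\|\cL^t\rho_\nu-\sigma\|_1 .
\]
Note that $\rho_{\nu\Pi}=\cL\rho_\nu$, and that $e_\nu\leq M\alpha$ if $\rho_\nu\leq M\sigma$. Finally, $W_1$ is the Wasserstein metric of order $1$ associated with the trace norm.

\begin{definition}
Two states $\rho^+,\rho^-$ form a dark pair if, for all $t\geq0$ and almost all $w\in\cR^t$, the operators $J_w\rho^+$ and $J_w\rho^-$ have the same trace and orthogonal supports. We say that \NDP\ holds if there is no dark pair.
\end{definition}

We consider two classes of rates. A function $\psi:\N\to[0,\infty)$ is a \emph{gauge} if it is non-decreasing, subadditive and unbounded. Examples are $ct^b$ with $0<b\leq1$, and $a\log(1+t)$. A non-increasing function $r:\N\to(0,\infty)$ is \emph{doubling} if $\sup_tr(t)/r(2t)<\infty$. An example is $(1+t)^{-a}$.

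\begin{theorem}\label{thm:main}
Suppose \Mix\ and \NDP\ hold. Then $\Pi$ has a unique invariant probability measure $\nu_\inv$, and $W_1(\nu\Pi^t,\nu_\inv)\to0$ for every probability measure $\nu$ on $\cJ_1$. Moreover:
\begin{enumerate}
\item If $\alpha=O(\e^{-\psi})$ for a gauge $\psi$, there are $C,c>0$ such that, for all $\nu$ and $t$,
\[
e_\nu(t)\leq W_1(\nu\Pi^t,\nu_\inv)\leq C\e^{-c\psi(t)}+5\,e_\nu(\lfloor t/2\rfloor)^{1/2}.
\]
\item If $\alpha=O(r)$ for a doubling function $r$, there is $C>0$ such that, for all $\nu$ and $t$,
\[
e_\nu(t)\leq W_1(\nu\Pi^t,\nu_\inv)\leq C\,r(t)^{1/2}+5\,e_\nu(\lfloor t/2\rfloor)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $1/2$ is optimal in both terms of the upper bound in (2), see Proposition~\ref{prop:sharp} and Remark~\ref{rem:sharp}. The constant $c$ in (1) has to depend on the instrument and not only on the channel, since an instrument may come arbitrarily close to having a dark pair.
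\end{remark}

For exponential rates the theorem gives an equivalence.

\begin{corollary}\label{cor:equiv}
Suppose \Mix\ and \NDP\ hold. The following are equivalent.
\begin{enumerate}
\item For every state $\rho$ dominated by a multiple of $\sigma$, $\cL^t\rho$ converges exponentially fast.
\item For every $\nu$ such that $\rho_\nu$ is dominated by a multiple of $\sigma$, $\nu\Pi^t$ converges exponentially fast in the metric $W_1$.
\end{enumerate}
\end{corollary}

\subsection{Forgetting of the initial state}

An observer who does not know the initial state can run the trajectory from $\sigma$, using the observed outcomes. For $w\in\cR^t$ let
\[
p(w)=\tr(J_w\sigma),\qquad \sigma_w=\frac{J_w\sigma}{p(w)},
\]
with the convention $\sigma_w=\sigma$ if $p(w)=0$. The mean error of this estimator, when the true initial state is $\rho$, is $\E^\rho\|\rho_t-\sigma_w\|_1=D_t(\rho)$, where
\[
D_t(Z)=\int_{\cR^t}\|J_wZ-\tr(J_wZ)\,\sigma_w\|_1\,\d w,\qquad Z\in\cT .
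\]
This is a seminorm on $\cT$, and $D_t(Z)\leq2\|Z\|_1$. The \emph{forgetting coefficient} of the instrument is
\[
\gamma(t)=\sup\Big\{\int D_t(\rho)\,\d\nu(\rho):\ \rho_\nu=\sigma\Big\}.
\]
Our second main result is also the main step in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:forget}
Suppose \Mix\ holds. If there is a dark pair, then $\gamma(t)\geq1$ for all $t$. If there is none, then $\gamma(t)\to0$, and moreover:
\begin{enumerate}
\item if $\alpha=O(\e^{-\psi})$ for a gauge $\psi$, then $\gamma=O(\e^{-c\psi})$ for some $c>0$;
\item if $\alpha=O(r)$ for a doubling function $r$, then $\gamma=O(r^{1/2})$.
\end{enumerate}
\end{theorem}

For perfect measurements, \NDP\ is the usual purification condition. Write $W_w=V_{w_t}\cdots V_{w_1}$. A \emph{dark subspace} is the range of an orthogonal projection $\pi$ of rank at least $2$ such that $\pi W_w^*W_w\pi$ is a multiple of $\pi$ for all $t$ and almost all $w\in\cR^t$.

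\begin{proposition}\label{prop:dark}
A perfect instrument satisfying \Mix\ has a dark pair if and only if it has a dark subspace.
\end{proposition}

We collect three consequences. In the first two, $\gamma$ obeys the bounds of Theorem~\ref{thm:forget}.

\begin{corollary}\label{cor:three}
Suppose \Mix\ and \NDP\ hold, and let $m,t\in\N$.
\begin{enumerate}
\item (Filter stability.) Let $\rho\leq M\rho'$ be two states, and let $(\rho'_n)_n$ be the trajectory started from $\rho'$ and driven by the outcomes of $(\rho_n)_n$. Then
\[
\E^\rho\|\rho_{m+t}-\rho'_{m+t}\|_1\leq(1+M)\gamma(t)+3\|\cL^m\rho-\sigma\|_1^{1/2}+3M\|\cL^m\rho'-\sigma\|_1^{1/2}.
\]
\item (Purification.) If the instrument is perfect then, for every state $\rho$,
\[
\E^\rho\inf_{\|\phi\|=1}\big\|\rho_{m+t}-|\phi\ket\bra\phi|\big\|_1\leq2\gamma(t)+5\|\cL^m\rho-\sigma\|_1^{1/2}.
\]
\item (Invariance principle.) If $\alpha(n)=O(n^{-a})$ for some $a>2$, and $f$ is Lipschitz with $\int f\,\d\nu_\inv=0$, then under the stationary law the process $(n^{-1/2}\sum_{j\leq ns}f(\rho_j))_{s\in[0,1]}$ converges in law to a multiple of Brownian motion.
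\end{enumerate}
\end{corollary}

\begin{remark}
In finite dimension \Mix\ implies that $\alpha$ decays exponentially. For an irreducible channel, condition {\bf (Cont)} of \cite{ABBP25} is equivalent to filter stability, so it implies \NDP. For aperiodic channels, the two convergence theorems of that paper therefore hold at an exponential rate.
\end{remark}

\section{Forgetting of the initial state}\label{sec:forget}

\subsection{Ensembles}

A \emph{signed ensemble} is an element $X$ of $L^1(S;\cT)$, for some $\sigma$-finite measure space $S$. Its norm is $\|X\|_1=\int\|X(s)\|_1\,\d s$. An \emph{ensemble} is a signed ensemble $A$ with positive values, and its \emph{total} is $\bar A=\int A(s)\,\d s$. The union $A\sqcup A'$ of two ensembles is defined on the disjoint union of their index spaces, and has total $\bar A+\bar A'$. We set $D_t(X)=\int D_t(X(s))\,\d s$.

A probability measure $\nu$ on $\cJ_1$ defines the ensemble $\rho\mapsto\rho$ on $(\cJ_1,\nu)$. Conversely, an ensemble with $\bar A\leq\sigma$ can be completed by the element $\sigma-\bar A$ and normalized. Hence
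\begin{equation}\label{eq:gamma}
\gamma(t)=\sup\{D_t(A):\ A\text{ an ensemble},\ \bar A\leq\sigma\}.
\end{equation}

\begin{definition}
A signed ensemble $X$ is $M$-dominated if there is an ensemble $A$ on the same space such that $-A\leq X\leq A$ almost everywhere and $\bar A\leq M\sigma$.
\end{definition}

Equivalently, $X=X_1-X_2$ where $X_1,X_2$ are ensembles with $\bar X_1+\bar X_2\leq M\sigma$. Domination constants add under sums and differences. If $X$ is $M$-dominated, then so is the signed ensemble $J^mX$ on $S\times\cR^m$, because $\cL\sigma=\sigma$.

The next lemma is a version for ensembles of a smoothing argument of Datta and Renner \cite{DR09}.

\begin{lemma}\label{lem:trunc}
Let $A$ be an ensemble and $B\in\cT$ with $B\geq0$. There is an ensemble $A'$ on the same space such that
\[
\bar A'\leq B,\qquad \|A-A'\|_1\leq2\big(\tr\bar A\cdot\tr(\bar A-B)_+\big)^{1/2}.
\]
\end{lemma}

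\begin{proof}
Let $R=(\bar A-B)_+$, so that $\bar A\leq B+R$. Since $B\leq B+R$, there is a contraction $\Gamma$ with $\Gamma(B+R)^{1/2}=B^{1/2}$. Set $A'(s)=\Gamma A(s)\Gamma^*$. Then $\bar A'\leq\Gamma(B+R)\Gamma^*=B$. The identity $A-A'=(1-\Gamma)A+\Gamma A(1-\Gamma)^*$ and the Cauchy--Schwarz inequality give
\[
\|A-A'\|_1\leq2\int\|(1-\Gamma)A(s)^{1/2}\|_2\,\|A(s)^{1/2}\|_2\,\d s
\leq2\big(\tr[(1-\Gamma)\bar A(1-\Gamma)^*]\cdot\tr\bar A\big)^{1/2}.
\]
Finally
\[
\tr[(1-\Gamma)\bar A(1-\Gamma)^*]\leq\tr[(1-\Gamma)(B+R)(1-\Gamma)^*]=\|(B+R)^{1/2}-B^{1/2}\|_2^2\leq\tr R .
\]
The last step is the Powers--St\o rmer inequality $\|X^{1/2}-Y^{1/2}\|_2^2\leq\|X-Y\|_1$ for $X,Y\geq0$, see \cite{PS70}.
\end{proof}

As a first consequence, $\gamma$ controls the estimation of any trajectory, provided the estimator is started late enough.

\begin{lemma}\label{lem:restart}
Let $v\in\cR^t$ denote the outcomes obtained at times $m+1,\dots,m+t$. For every $\nu$,
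\[
\E_\nu\|\rho_{m+t}-\sigma_v\|_1\leq\gamma(t)+3\,e_\nu(m)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Markov property the left-hand side is $D_t(A)$, where $A$ is the ensemble defined by $\nu\Pi^m$. Its total is $\cL^m\rho_\nu$, so $\tr(\bar A-\sigma)_+=e_\nu(m)/2$. Lemma~\ref{lem:trunc} with $B=\sigma$ gives $D_t(A)\leq D_t(A')+2\|A-A'\|_1\leq\gamma(t)+2(2e_\nu(m))^{1/2}$.
\end{proof}

\subsection{The qualitative dichotomy}\label{ssec:qual}

We prove here the first two assertions of Theorem~\ref{thm:forget}, and Proposition~\ref{prop:dark}. The method, which consists in looking at limit points where a submartingale has no increments, goes back to \cite{MK06}.

For $A\geq0$ and an orthogonal projection $P$ we have
\begin{equation}\label{eq:gentle}
\|A-PAP\|_1\leq2\big(\tr A\cdot\tr[(1-P)A]\big)^{1/2}.
\end{equation}
This has the following consequence. \emph{Let $a_t,b_t\geq0$ be random operators with $\tr(a_t+b_t)=1$, such that $\E(a_t+b_t)$ converges in trace norm. Then the laws of $(a_t,b_t)$ are tight.} Indeed, given $\eps>0$, there are finite rank projections $P_j$, $j\geq1$, such that $\E\tr[(1-P_j)(a_t+b_t)]\leq4^{-j}\eps$ for all $t$. The set where $\tr[(1-P_j)(a+b)]\leq2^{-j}$ for all $j$ is compact by~\eqref{eq:gentle}, and it has probability at least $1-\eps$.

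\begin{proposition}\label{prop:qual}
If there is a dark pair then $\gamma(t)\geq1$ for all $t$. Otherwise $\gamma(t)\to0$.
\end{proposition}

\begin{proof}
The two trajectories started from a dark pair have the same outcome law and stay at distance $2$. Lemma~\ref{lem:restart}, applied to both with $m\to\infty$, gives $2\leq2\gamma(t)$.

Suppose now that there is no dark pair. Fix $0\leq A\leq\sigma$ and let $B=\sigma-A$. Under $\pp^\sigma$ set $a_t=J_wA/p(w)$ and $b_t=J_wB/p(w)$, where $w$ denotes the first $t$ outcomes. Then $a_t+b_t=\sigma_w$ has mean $\sigma$, and
\[
D_t(A)=\E^\sigma\|X(a_t,b_t)\|_1,\qquad\text{where}\quad X(a,b)=\tr(b)\,a-\tr(a)\,b .
\]
For $n\geq1$ and $c\in\R$ consider the following bounded, continuous and non-negative functions of a pair $a,b\geq 0$ with $\tr(a+b)=1$:
\[
\Delta_{c,n}(a,b)=\|a-cb\|_1-\int_{\cR^n}\|J_v(a-cb)\|_1\,\d v,\qquad
\Theta_n(a,b)=\int_{\cR^n}|\tr J_vX(a,b)|\,\d v .
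\]
We have $\E^\sigma\Delta_{c,n}(a_t,b_t)=\|J^t(A-cB)\|_1-\|J^{t+n}(A-cB)\|_1$. This tends to $0$ as $t\to\infty$, because the sequence $\|J^t(A-cB)\|_1$ is non-increasing. We also have $\E^\sigma\Theta_n(a_t,b_t)=\E^\sigma|\tr a_{t+n}-\tr a_t|$. This tends to $0$ because $(\tr a_t)_t$ is a bounded martingale.

The laws of $(a_t,b_t)$ are tight. Any limit law is carried by the pairs $(a,b)$ where all the $\Theta_n$ vanish, as well as all the $\Delta_{c,n}$ with $c$ rational, and hence with $c$ real. Take such a pair and suppose that $X=X(a,b)\neq0$. Then $\tr b\neq0$, so $X$ is a multiple of some $a-cb$. Therefore, for all $n$ and almost all $v\in\cR^n$,
\[
\tr J_vX_+=\tr J_vX_-,\qquad\|J_vX_+-J_vX_-\|_1=\tr J_vX_++\tr J_vX_- .
\]
The second identity means that $J_vX_+$ and $J_vX_-$ have orthogonal supports. The normalized operators $X_\pm$ would thus form a dark pair. Hence $X=0$ almost surely under every limit law, and $D_t(A)\to0$.

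It remains to make this uniform. Let $P$ be a finite rank spectral projection of $\sigma$ with range in its support. The finite dimensional space $P\cT P$ is spanned by operators lying between $0$ and $\sigma$. Hence $D_t(Z)\leq\eps_t\|Z\|_1$ on this space, with $\eps_t\to0$. For an ensemble $A$ with $\bar A\leq\sigma$, Equation~\eqref{eq:gentle} and the Cauchy--Schwarz inequality give $D_t(A)\leq\eps_t+4(\tr[(1-P)\sigma])^{1/2}$. The last term is arbitrarily small, so $\gamma(t)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dark}]
Two orthonormal vectors of a dark subspace give a dark pair. Conversely, start the trajectory from the midpoint of a dark pair. Then $\rho_t\leq1/2$ almost surely for all $t$. Let $\varphi(\rho)=\tr\rho^2$ and $h_n=\Pi^n\varphi-\varphi$. Expanding the square and using $\int W_v^*W_v\,\d v=1$, we find
\[
h_n(\rho)=\int_{\{v\in\cR^n:\ q(v)>0\}}\frac{\|\rho^{1/2}(W_v^*W_v-q(v))\rho^{1/2}\|_2^2}{q(v)}\,\d v,\qquad q(v)=\tr(W_v\rho W_v^*).
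\]
So the $h_n$ are continuous and non-negative, $\E\varphi(\rho_t)$ is non-decreasing, and $\E h_n(\rho_t)\to0$ as $t\to\infty$. By \Mix\ the laws of $\rho_t$ are tight. Passing to a limit law we find a state $\rho\leq1/2$ such that $h_n(\rho)=0$ for all $n$. Its support is a dark subspace.
\end{proof}

\subsection{A key functional}

For an ensemble $A$ with $\bar A\leq\sigma$ and $w\in\cR^t$ let
\[
R_A(w)=\int_S\|J_wA(s)-\tr(J_wA(s))\,\sigma_w\|_1\,\d s .
\]
Then $R_A\leq2p$ and $D_t(A)=\int R_A(w)\,\d w$. It is convenient to take a square root before averaging. We set
\[
K(t)=\sup_{\bar A\leq\sigma}\int_{\cR^t}\big(p(w)R_A(w)\big)^{1/2}\,\d w .
\]
Since $R_A\leq(2pR_A)^{1/2}$, we have
\begin{equation}\label{eq:Kgamma}
\gamma(t)\leq\sqrt2\,K(t).
\end{equation}

To restart the problem at a later time, we need a version of $K$ in which past outcomes are known. For $P,Z\in\cT$ write $P\wedge Z=\tr(P)Z-\tr(Z)P$.

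\begin{definition}
Let $\varrho$ be an ensemble on $U$ with total $\sigma$, and let $X$ be a signed ensemble on $U\times S$. For $u\in U$ and $v\in\cR^t$ we set
\[
b_X(u,v)=\int_S\|J_v\varrho(u)\wedge J_vX(u,s)\|_1\,\d s,\qquad
G_t(\varrho,X)=\int_U\int_{\cR^t}b_X(u,v)^{1/2}\,\d v\,\d u .
\]
\end{definition}

When $U$ is a single point, $\varrho=\sigma$ and $\bar A\leq\sigma$, we have $b_A=pR_A$. Hence $K(t)=\sup_{\bar A\leq\sigma}G_t(\sigma,A)$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item $b_X$ and $G_t(\varrho,X)$ are subadditive in $X$. They do not change if a scalar multiple of $\varrho(u)$, depending on $(u,s)$, is added to $X(u,s)$.
\item $G_{m+t}(\varrho,X)=G_t(J^m\varrho,J^mX)$, where $U$ is replaced by $U\times\cR^m$ on the right-hand side.
\item $G_t(\varrho,X)\leq(2\|X\|_1)^{1/2}$.
\item If $X$ is $M$-dominated, then $G_t(\varrho,X)\leq2M^{1/2}K(t)$.
\end{enumerate}
\end{lemma}

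\begin{proof}
Points (1) and (2) follow from the definition, since $\wedge$ is bilinear and antisymmetric. Point (3) follows from
\begin{equation}\label{eq:btrivial}
b_X(u,v)\leq2\tr(J_v\varrho(u))\int_S\|J_vX(u,s)\|_1\,\d s
\end{equation}
and the Cauchy--Schwarz inequality.

For (4) we may assume $M=1$. Write $X=X_1-X_2$, where $A=X_1\sqcup X_2$ is an ensemble with $\bar A\leq\sigma$. Fix $v$ and set $Z^\perp=Z-\tr(Z)\sigma_v$. Then $P\wedge Z=\tr(P)Z^\perp-\tr(Z)P^\perp$. With $P_u=J_v\varrho(u)$ and $Z_{u,s}=J_vX(u,s)$, this gives
\[
b_X(u,v)^{1/2}\leq\Big(\tr P_u\int_S\|Z_{u,s}^\perp\|_1\,\d s\Big)^{1/2}+\Big(\|P_u^\perp\|_1\int_S|\tr Z_{u,s}|\,\d s\Big)^{1/2}.
\]
For almost all $v$ we have
\[
\int\tr P_u\,\d u=p(v),\qquad\iint|\tr Z_{u,s}|\,\d s\,\d u\leq p(v),
\]
\[
\int\|P_u^\perp\|_1\,\d u=R_\varrho(v),\qquad\iint\|Z_{u,s}^\perp\|_1\,\d s\,\d u\leq R_A(v).
\]
The Cauchy--Schwarz inequality in the variable $u$ yields
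\[
\int_Ub_X(u,v)^{1/2}\,\d u\leq\big(p(v)R_A(v)\big)^{1/2}+\big(p(v)R_\varrho(v)\big)^{1/2},
\]
and it remains to integrate over $v$.
\end{proof}

\subsection{Regeneration}

Point (4) of Lemma~\ref{lem:G} is useful when the domination constant is small. The error of the filter is only known to be small in norm. The following lemma converts one kind of smallness into the other. It is the only place where the coefficient $\alpha$ enters the proof.

\begin{lemma}\label{lem:regen}
Let $X$ be a $3$-dominated signed ensemble with $\|X\|_1\leq\eta$, and let $m\in\N$. Then $J^mX=Y+E$, where $Y$ is $\eta$-dominated and
\[
\|E\|_1\leq4\,\eta^{2/3}\alpha(m)^{1/6}.
\]
\end{lemma}

\begin{proof}
Let $-A\leq X\leq A$ with $\bar A\leq3\sigma$, and set $\xi=\int|X(s)|\,\d s$, so that $\tr\xi\leq\eta$. The operator inequality $|X|\leq A$ is false in general, and $\xi$ need not be dominated by a multiple of $\sigma$. We first show that it is close to an operator which is.

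For almost every $s$ we can write $X(s)=A(s)^{1/2}CA(s)^{1/2}$ and $|X(s)|=C'X(s)$, where $C$ and $C'$ are contractions. For any orthogonal projection $T$ it follows that
\[
\tr(|X(s)|T)\leq\|A(s)^{1/2}\|_2\,\|A(s)^{1/2}T\|_2 .
\]
Integrating over $s$ we get, for every $\lambda>0$,
\[
\tr(\xi T)\leq\big(\tr\bar A\cdot\tr(\bar AT)\big)^{1/2}\leq3\,(\tr(\sigma T))^{1/2}\leq\lambda\tr(\sigma T)+\frac9{4\lambda}.
\]
Taking for $T$ the support projection of $(\xi-\lambda\sigma)_+$ gives $\tr(\xi-\lambda\sigma)_+\leq9/(4\lambda)$. By Lemma~\ref{lem:trunc}, applied to an ensemble with one element, there is an operator $0\leq\xi'\leq\lambda\sigma$ with $\|\xi-\xi'\|_1\leq3(\eta/\lambda)^{1/2}$. Therefore
\[
\|\cL^m\xi-\tr(\xi)\sigma\|_1\leq\inf_{\lambda>0}\big(\lambda\alpha(m)+6(\eta/\lambda)^{1/2}\big)=3\,(9\eta\,\alpha(m))^{1/3}.
\]
The operator on the left-hand side has trace zero, and $\tr\xi\leq\eta$. Hence
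\[
\tr(\cL^m\xi-\eta\sigma)_+\leq\tfrac32(9\eta\,\alpha(m))^{1/3}.
\]

Now apply Lemma~\ref{lem:trunc} with $B=\eta\sigma$ to the ensemble $J^mX_+\sqcup J^mX_-$, whose total is $\cL^m\xi$. We obtain an ensemble $Y_1\sqcup Y_2$ with total at most $\eta\sigma$. Then $Y=Y_1-Y_2$ is $\eta$-dominated, and
\[
\|J^mX-Y\|_1\leq2\Big(\tfrac32\,\eta\,(9\eta\,\alpha(m))^{1/3}\Big)^{1/2}=\sqrt6\;9^{1/6}\,\eta^{2/3}\alpha(m)^{1/6}.
\]
The numerical constant is smaller than $4$.
\end{proof}

We apply this lemma to the error of the filter. Let $A$ be an ensemble with $\bar A\leq\sigma$ and let $k\in\N$. For $u\in\cR^k$ set
\begin{equation}\label{eq:E0}
E_0(u,s)=J_uA(s)-\tr(J_uA(s))\,\sigma_u .
\end{equation}
Then $\|E_0\|_1=D_k(A)\leq\gamma(k)$. The signed ensemble $E_0$ is $2$-dominated, since each of the two terms in~\eqref{eq:E0} is an ensemble with total at most $\sigma$. Moreover $E_0(u,s)$ differs from $J_uA(s)$ by a multiple of $J_u\sigma$. Hence, by Lemma~\ref{lem:G},
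\begin{equation}\label{eq:start}
G_{k+t}(\sigma,A)=G_t(J^k\sigma,E_0).
\end{equation}

\begin{proposition}[Renewal inequality]\label{prop:renewal}
Let $k,m_0,m_1,\dots$ be positive integers and $T_j=k+m_0+\dots+m_j$. Let $(\eta_j)_{j\geq0}$ be positive numbers such that
\begin{equation}\label{eq:eta}
\eta_0\geq\gamma(k),\qquad\eta_{j+1}\geq4\,\alpha(m_j)^{1/6},\qquad\sum_j\eta_j\leq1 .
\end{equation}
Then, for all $n\geq k$, with $l=\min\{j\geq0:T_j>n\}$,
\[
K(n)\leq2\sum_{j<l}\eta_j^{1/2}\,K(n-T_j)+(2\eta_l)^{1/2}.
\]
\end{proposition}

\begin{proof}
Starting from $E_0$ we construct by induction signed ensembles $Y_j$ and $E_{j+1}$ such that
\[
J^{m_j}E_j=Y_j+E_{j+1},\qquad Y_j\text{ is $\eta_j$-dominated},\qquad\|E_{j+1}\|_1\leq\eta_{j+1}.
\]
Lemma~\ref{lem:regen} applies at each step. Indeed $\|E_j\|_1\leq\eta_j\leq1$, and $E_j$ is dominated with constant $2+\eta_0+\dots+\eta_{j-1}\leq3$. Set $T_{-1}=k$. Equation~\eqref{eq:start} and points (1) and (2) of Lemma~\ref{lem:G} give
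\[
G_n(\sigma,A)\leq\sum_{j<l}G_{n-T_j}(J^{T_j}\sigma,Y_j)+G_{n-T_{l-1}}(J^{T_{l-1}}\sigma,E_l).
\]
We bound the terms of the sum by point (4) of that lemma and the last term by point (3). It remains to take the supremum over $A$.
\end{proof}

The sharp exponent requires a variant with a single piece, in which the remainder enters linearly.

\begin{proposition}\label{prop:onestep}
Let $k,m,t\in\N$ and $\delta=4\gamma(k)^{2/3}\alpha(m)^{1/6}$. Then
\begin{align*}
K(k+m+t)&\leq2\,\gamma(k)^{1/2}K(t)+(2\delta)^{1/2},\\
\gamma(k+m+t)&\leq3\,\gamma(k)^{1/2}K(t)+2\delta .
\end{align*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regen} we have $J^mE_0=Y+E$, where $Y$ is $\gamma(k)$-dominated and $\|E\|_1\leq\delta$. The first inequality follows as in the previous proof.

For the second one, take $\varrho=J^{k+m}\sigma$, and write the outcomes as $w=(u,v)$ with $u\in\cR^{k+m}$ and $v\in\cR^t$. By point (1) of Lemma~\ref{lem:G} we have $p(w)R_A(w)\leq b_Y(u,v)+b_E(u,v)$. Recall also that $R_A\leq2p$. Where $p(w)>0$ we thus get, using~\eqref{eq:btrivial},
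\[
R_A(w)\leq\min\Big(2p(w),\frac{b_Y(u,v)}{p(w)}\Big)+\frac{b_E(u,v)}{p(w)}\leq(2b_Y(u,v))^{1/2}+2\int_S\|J_vE(u,s)\|_1\,\d s .
\]
Integrating over $w$ gives $D_{k+m+t}(A)\leq\sqrt2\,G_t(\varrho,Y)+2\|E\|_1$. We conclude by point (4) of Lemma~\ref{lem:G} and Equation~\eqref{eq:gamma}.
\end{proof}

\subsection{The rates}

We now finish the proof of Theorem~\ref{thm:forget}. We assume \NDP, so that $\gamma(t)\to0$ by Proposition~\ref{prop:qual}.

\begin{proof}[Proof of Theorem~\ref{thm:forget} (1)]
Let $\alpha\leq C_0\e^{-\psi}$. Fix $k\geq1$ such that $\gamma(k)\leq1/256$. For a constant $\Lambda\geq\psi(k)$, $\Lambda>0$, to be chosen below, set
\[
m_j=\min\{m\geq1:\psi(m)\geq2^j\Lambda\},\qquad
\eta_j=\frac{4^{-j}}{256}\exp\Big(-\frac{(2^j-1)\Lambda}{16}\Big).
\]
We have $4\alpha(m_j)^{1/6}\leq4C_0^{1/6}\e^{-2^j\Lambda/6}$, whereas
\[
\eta_{j+1}\,\e^{2^j\Lambda/6}\geq\frac{4^{-j-1}}{256}\,\e^{2^j\Lambda/24}.
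\]
The right-hand side tends to infinity with $\Lambda$, uniformly in $j$. We can therefore fix $\Lambda$ so that~\eqref{eq:eta} holds.

By subadditivity, $\psi(m_j)\leq2^j\Lambda+\psi(1)\leq2^{j+1}\Lambda$, and hence
\[
\psi(T_j)\leq2^{j+2}\Lambda=4\Lambda+4(2^j-1)\Lambda .
\]
With $c=\min\{1/128,(\log2)/(4\Lambda)\}$ it follows that
\[
\eta_j^{1/2}\,\e^{c\psi(T_j)}\leq2^{-j}/8\qquad\text{for all }j\geq0 .
\]
Let $z(n)=\e^{c\psi(n)}K(n)$. We multiply the renewal inequality by $\e^{c\psi(n)}$, and we use $\psi(n)\leq\psi(n-T_j)+\psi(T_j)$ for $j<l$ and $\psi(n)\leq\psi(T_l)$. This gives
\[
z(n)\leq\frac12\max_{n'<n}z(n')+1\qquad\text{for all }n\geq k .
\]
Hence $z$ is bounded, and the result follows from~\eqref{eq:Kgamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forget} (2)]
Multiplying $r$ by a constant, we may assume $\alpha\leq r$. Set
\[
x(n)=\frac{K(n)^2}{r(n)^{1/2}},\qquad y(n)=\frac{\gamma(n)}{r(n)^{1/2}} .
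\]
For $n\geq3$ let $k=\lfloor n/3\rfloor$. Since $r$ is doubling, there is a constant $D$ such that $r(k)^{1/2}\leq D\,r(n)^{1/2}$ for all $n\geq 3$. We apply Proposition~\ref{prop:onestep} with $t=k$ and $m=n-2k\geq k$. Then $\delta\leq4r(k)^{1/2}y(k)^{2/3}$, and we obtain
\begin{align*}
x(n)&\leq D\big(8\gamma(k)x(k)+16y(k)^{2/3}\big),\\
y(n)&\leq D\big(3(x(k)y(k))^{1/2}+8y(k)^{2/3}\big)\leq9D^2x(k)+\tfrac14y(k)+8Dy(k)^{2/3}.
\end{align*}
Let $z=36D^2x+y$. For large $n$ we have $8D\gamma(k)\leq1/4$, and therefore
\[
z(n)\leq18D^2x(k)+\tfrac14y(k)+Cy(k)^{2/3}\leq\tfrac12z(k)+C',
\]
where $C$ and $C'$ only depend on $D$. Hence $z$ is bounded, and so is $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:inv}

As in \cite{BFPP19,BBP24}, we compare the trajectory with an estimator which depends on the outcomes only.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be $1$-Lipschitz on $\cJ_1$. This set has diameter at most $2$, so we may assume $|f|\leq1$. Let $v$ be as in Lemma~\ref{lem:restart}. Its law is $\tr(J_v\cL^m\rho_\nu)\,\d v$, so that
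\[
\Big|\E_\nu f(\sigma_v)-\int f\,\d(\delta_\sigma\Pi^t)\Big|\leq\int|\tr J_v(\cL^m\rho_\nu-\sigma)|\,\d v\leq e_\nu(m)\leq2e_\nu(m)^{1/2}.
\]
Together with Lemma~\ref{lem:restart} and Kantorovich--Rubinstein duality, this gives
\begin{equation}\label{eq:cauchy}
W_1(\nu\Pi^{m+t},\delta_\sigma\Pi^t)\leq\gamma(t)+5e_\nu(m)^{1/2}.
\end{equation}
For $\nu=\delta_\sigma$ the last term vanishes. Since $\gamma(t)\to0$ and $\cJ_1$ is complete and separable, the sequence $\delta_\sigma\Pi^t$ converges to some $\nu_\inv$, with $W_1(\delta_\sigma\Pi^t,\nu_\inv)\leq\gamma(t)$. The limit is invariant because $\Pi$ acts continuously. Inserting this in~\eqref{eq:cauchy} we get, for all $\nu$, $m$ and $t$,
\begin{equation}\label{eq:final}
W_1(\nu\Pi^{m+t},\nu_\inv)\leq2\gamma(t)+5e_\nu(m)^{1/2}.
\end{equation}
By \Mix, this proves convergence for every $\nu$, and hence uniqueness.

The upper bounds in (1) and (2) follow from Theorem~\ref{thm:forget}, by applying~\eqref{eq:final} to the splitting $t=\lfloor t/2\rfloor+\lceil t/2\rceil$. Here we use that $\psi(\lceil t/2\rceil)\geq\psi(t)/2$ and that $r$ is doubling. For the lower bound, note that $\nu_\inv$ has barycenter $\sigma$, and that $\rho\mapsto\tr(T\rho)$ is $1$-Lipschitz for every self-adjoint contraction $T$.
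\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The lower bound $e_\nu(t)\leq W_1(\nu\Pi^t,\nu_\inv)$ shows that (2) implies (1). Assume (1). Consider the Banach space of those $Z\in\cT$ such that $-M\sigma\leq Z\leq M\sigma$ for some $M$, the norm being the least such $M$. It is the union of the closed, convex and symmetric sets
\[
\{Z:\ \|\cL^tZ-\tr(Z)\sigma\|_1\leq n\e^{-t/n}\text{ for all }t\},\qquad n\geq1 .
\]
By Baire's theorem one of them contains a ball centered at $0$. Hence $\alpha$ decays exponentially, and Theorem~\ref{thm:main} (1) gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
(1) Compare both trajectories with $\sigma_v$ by means of Lemma~\ref{lem:restart}, and use $\pp^\rho\leq M\pp^{\rho'}$ for the second one.

(2) The set of pure states is closed and invariant, so it carries $\nu_\inv$. The distance to this set is a $1$-Lipschitz function, and we apply~\eqref{eq:final}.

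(3) We may assume that $f$ is $1$-Lipschitz. Let $n=m+t$ and $F=\{\Pi^nf>0\}$. Suppose $q=\nu_\inv(F)>0$, since otherwise $\Pi^nf=0$ almost everywhere. The measure $\nu=\nu_\inv(\cdot\,|F)$ satisfies $q\rho_\nu\leq\sigma$, so $e_\nu\leq\alpha/q$. By~\eqref{eq:final},
\[
\int|\Pi^nf|\,\d\nu_\inv=2q\int f\,\d(\nu\Pi^n)\leq4\gamma(t)+10\,\alpha(m)^{1/2}.
\]
With $m=\lfloor n/2\rfloor$ this is $O(n^{-a/2})$, which is summable. The stationary chain is ergodic, because $\nu_\inv$ is the only invariant measure, and $f$ is bounded. We conclude by a theorem of Dedecker and Rio \cite{DeR00}: a stationary, ergodic, centered and square integrable sequence $(X_n)_n$, adapted to a stationary filtration $(\mathcal F_n)_n$, satisfies the invariance principle as soon as $\sum_nX_0\,\E(X_n|\mathcal F_0)$ converges in $L^1$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\cH=\ell^2(\N)$ is the Fock space of one mode, with Fock basis $(|n\ket)_n$ and number operator $N$.

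\subsection{The one-atom maser}

In the one-atom maser, each step consists of a Jaynes--Cummings interaction between the cavity and a two-level atom, which is then measured. When the atoms are thermal at positive temperature and there is no Rabi resonance, \Mix\ holds by \cite[Theorem~3.4]{Bru14}. Consider the perfect measurement studied in \cite{BBP24}. The purification theorem of that paper excludes dark pairs, because the midpoint of a dark pair never purifies. Theorem~\ref{thm:main} then bounds the speed of convergence of this trajectory in terms of that of the channel.

Real detectors miss some of the atoms. In that case \NDP\ is automatic, whatever is measured on the other atoms.

\begin{proposition}
Suppose \Mix\ holds. Suppose also that there are $c>0$ and an outcome $y$ with $\mu(\{y\})>0$ such that $J_y\rho\geq c\,\cL\rho$ for all states $\rho$. Then \NDP\ holds.
\end{proposition}

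\begin{proof}
By induction $J_y^t\rho\geq c^t\cL^t\rho$. For a dark pair, $\cL^t\rho^+$ and $\cL^t\rho^-$ would thus have orthogonal supports for all $t$. This contradicts \Mix.
\end{proof}

\subsection{The cavity with losses}

Let $\cA$ be the thermal attenuator. It mixes the mode with an auxiliary mode in a thermal state of mean photon number $\bar n\geq0$, on a beam splitter of transmissivity $\kappa\in(0,1)$, and discards the auxiliary mode. It describes the damping of the cavity between two atoms, and satisfies $\tr(N\cA\rho)=\kappa\tr(N\rho)+(1-\kappa)\bar n$.

\begin{theorem}\label{thm:lossy}
Let $I$ be any instrument whose channel $\Phi$ satisfies $\tr(N\Phi\rho)\leq c_1\tr(N\rho)+c_2$ for all states $\rho$, with $\kappa c_1<1$. Then the instrument $J_y=\cA I_y$ satisfies \Mix\ and \NDP. Moreover $\gamma$ decays exponentially, and there are $C,c>0$ such that, for all $\nu$ and $t$,
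\[
W_1(\nu\Pi^t,\nu_\inv)\leq C\e^{-ct}\big(1+\tr(N\rho_\nu)\big)^{1/2}.
\]
\end{theorem}

\begin{remark}
The Jaynes--Cummings interaction conserves the total number of excitations, so the maser satisfies the hypothesis with $c_1=c_2=1$. The theorem therefore applies for arbitrarily weak losses, with or without Rabi resonances, for any state of the atoms and any measurement on them.
\end{remark}

\begin{lemma}\label{lem:overlap}
For any two states $\rho$ and $\rho'$, the supports of $\cA\rho$ and $\cA\rho'$ are not orthogonal. Equivalently, $\|\cA\rho-\cA\rho'\|_1<2$.
\end{lemma}

\begin{proof}
Every state dominates a multiple of a pure state, and the thermal state dominates a multiple of the vacuum. We may thus assume that $\bar n=0$, and that $\rho,\rho'$ are given by unit vectors $f,g$. In the Bargmann representation these are entire functions, bounded by $\e^{|z|^2/2}$. The beam splitter maps the product of $f$ with the vacuum to the function $f(\sqrt\kappa\,z+\sqrt{1-\kappa}\,z')$. Hence the support of $\cA\rho$ contains all the functions $z\mapsto f(\sqrt\kappa\,z+\zeta)$, $\zeta\in\C$, and similarly for $g$. If the supports were orthogonal, a change of variables would give
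\[
\int_\C\overline{f(z)}\,g(z)\,\e^{-|z|^2/\kappa}\,\e^{2\operatorname{Re}(z\bar\zeta)/\kappa}\,\d z=0\qquad\text{for all }\zeta\in\C .
\]
Since $\kappa<1$, the function $\bar fg\,\e^{-|z|^2/\kappa}$ has Gaussian decay. Its Laplace transform on $\R^2$ vanishes, so $\bar fg=0$. This is impossible for two non-zero entire functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lossy}]
For a dark pair, $I_y\rho^+$ and $I_y\rho^-$ would both be non-zero on a set of positive measure, and their images by $\cA$ would have orthogonal supports. Lemma~\ref{lem:overlap} rules this out.

To study the channel $\cL=\cA\Phi$ we adapt the proof of Harris' theorem given in \cite{HM11}. We have $\tr(N\cL\rho)\leq\lambda\tr(N\rho)+b$ for some $0\leq\lambda<1$ and $b>0$. Let $R=4b/(1-\lambda)$. The set of states with $\tr(N\rho)\leq R$ is compact. By Lemma~\ref{lem:overlap} there is $\delta\in(0,1)$ such that $\|\cL\rho-\cL\rho'\|_1\leq2-2\delta$ on this set.

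For $\eps>0$ let $Q=1+\eps N$, and equip $Q^{-1/2}\cT Q^{-1/2}$ with the complete norm $\|X\|_Q=\|Q^{1/2}XQ^{1/2}\|_1$. Let $X\neq 0$ be an element of this space with trace zero. Splitting $Q^{1/2}XQ^{1/2}$ into its positive and negative parts, we can write $X=s(\rho-\rho')$, where $s>0$ and $\rho,\rho'$ are states such that
\[
\|X\|_Q=s(2+\eps h),\qquad h=\tr(N(\rho+\rho')).
\]
If $h\geq R$, then
\[
\|\cL\rho-\cL\rho'\|_Q\leq2+\eps(\lambda h+2b)\leq2+\eps\,\frac{1+\lambda}2\,h .
\]
The ratio of the right-hand side to $2+\eps h$ is bounded away from $1$ on $[R,\infty)$.

If $h\leq R$, then $\cL\rho$ and $\cL\rho'$ have mean photon number at most $R'=R+b$. For such a state $\tau$, the inequality $(Q^{1/2}-1)^2\leq\eps N$ gives
\[
\|Q^{1/2}\tau Q^{1/2}-\tau\|_1\leq(\eps R')^{1/2}\big(1+(1+\eps R')^{1/2}\big).
\]
We fix $\eps$ so that this is at most $\delta/2$. Then $\|\cL\rho-\cL\rho'\|_Q\leq2-\delta\leq(1-\delta/2)(2+\eps h)$.

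Thus $\cL$ is a strict contraction, for $\|\cdot\|_Q$, of the complete set of states with $\tr(N\rho)<\infty$. It has a fixed point $\sigma$ in this set, and
\[
\|\cL^t\rho-\sigma\|_1\leq C\e^{-ct}(1+\tr(N\rho)).
\]
By density \Mix\ holds. Since $\tr(N\sigma)<\infty$, the coefficient $\alpha$ decays exponentially. Theorems~\ref{thm:main} and~\ref{thm:forget} with $\psi(t)=ct$ conclude the proof.
\end{proof}

\subsection{Optimality of the square root}

\begin{proposition}\label{prop:sharp}
For every $a>0$ there is a perfect instrument satisfying \Mix\ and \NDP, with $\alpha(t)=O(t^{-a})$, and a probability measure $\nu$ with $\rho_\nu=\sigma$, such that
\[
2\gamma(t)\geq W_1(\nu\Pi^t,\nu_\inv)\geq c\,t^{-a/2}
\]
for some $c>0$ and all $t\geq2$.
\end{proposition}

\begin{proof}
The binary expansion $n=\sum_{j\geq1}n_j2^{j-1}$ identifies $\cH$ with a tensor product of qubits, with reference vector $|0\ket$ in each factor. Let $q_j=2^{-1-aj}$. One step of the experiment is as follows. Choose a qubit $j$ with probability $2^{-j}$, and measure its digit. Prepare it again, in the state $|1\ket$ with probability $q_j$ and in the state $|0\ket$ otherwise. Finally apply $\e^{i\phi N}$, where $\phi$ is uniform in $[0,2\pi)$. The index $j$, the two digits and the phase are all recorded, so the instrument is perfect.

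Because of the random phase, $\cL A$ is diagonal and only depends on the diagonal of $A$. On diagonal operators, $\cL$ acts as the classical chain which refreshes one digit at a time. Let $\sigma$ be the diagonal state under which the digits are independent Bernoulli variables with parameters $q_j$. We couple two copies of the classical chain by making the same choices in both. They differ at time $t$ only if some digit which was initially non-zero in one of them has not been chosen. Hence, for $A\geq0$ and $t\geq1$,
\[
\|\cL^tA-\tr(A)\sigma\|_1\leq2\sum_{j\geq1}(1-2^{-j})^t\big(\tr(An_j)+q_j\tr A\big),
\]
where $n_j$ also denotes the projection onto the vectors whose $j$-th digit is $1$. Taking Fock states for $A$ and using convexity, we obtain \Mix. Taking $A\leq\sigma$ we obtain $\alpha(t)\leq4\sum_j(1-2^{-j})^tq_j=O(t^{-a})$.

Suppose $\rho^\pm$ is a dark pair. Let $P_l$ be the projection onto the span of the $|n\ket$ with $n<2^l$, where $l$ is such that $\tr(P_l\sigma)>1/2$. Once each of the first $l$ qubits has been chosen, their digits are determined by the outcomes. Then $\tr(P_l\rho_t^\pm)=\bra n|\rho_t^\pm|n\ket$ with the same $n$ for both signs, and orthogonality gives $\tr(P_l(\rho_t^++\rho_t^-))\leq1$. Taking expectations and letting $t\to\infty$ we get $2\tr(P_l\sigma)\leq1$, a contradiction. So \NDP\ holds. The set of Fock states is closed and invariant, hence it carries $\nu_\inv$.

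Let $\nu$ be the law of the pure state given by the vector
\[
\bigotimes_{j\geq1}\big(\sqrt{1-q_j}\,|0\ket+s_j\sqrt{q_j}\,|1\ket\big),
\]
where the $s_j$ are independent uniform signs. This vector belongs to $\cH$ because $\sum_jq_j<\infty$, and $\rho_\nu=\sigma$. Let $f_j(\rho)$ be the modulus of the off-diagonal entry of the reduced state of the qubit $j$. This function is $1$-Lipschitz and vanishes on Fock states. The trajectory remains a product state, and as long as the qubit $j$ has not been chosen it only undergoes phase rotations. Therefore
\[
W_1(\nu\Pi^t,\nu_\inv)\geq\E_\nu f_j(\rho_t)\geq(1-2^{-j})^t\sqrt{q_j(1-q_j)} .
\]
Choosing $j$ such that $2^{j-1}<t\leq2^j$ gives the lower bound. The inequality involving $\gamma$ is~\eqref{eq:final} with $m=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
The same example shows that the square root of $e_\nu$ is needed in Theorem~\ref{thm:main}. Take $0<a'<a$, and replace $q_j$ by $q'_j=2^{-1-a'j}$ in the definition of $\nu$ only. The above bounds give $e_\nu(t)=O(t^{-a'})$ and $W_1(\nu\Pi^t,\nu_\inv)\geq c\,t^{-a'/2}$, while the term $r(t)^{1/2}=O(t^{-a/2})$ is negligible.
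\end{remark}

\end{document}
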